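\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\alph*})}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Qf}{Q_{\flat,*}G}
\newcommand{\Of}{\Omega_{\flat}G}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[A strictly associative string 2-group model]{Constant loops and a strictly
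associative string 2-group model from the free loop group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact, simple, 1-connected Lie group. Murray, Roberts and Wockel
proved that the basic central extension of the free loop group $LG$ is not the
source fibre of any strict model of the string 2-group, and that its action
groupoid on quasi-periodic paths is nevertheless a coherent model. We give short
proofs of both results. For the first, the centraliser of the constant loops
splits every extension of a 1-connected Lie group by $LG$. For the second, we
retract the action groupoid onto a strict 2-group of paths that stand still half
of the time. The resulting multiplication is strictly associative and has strict
inverses, so the coherence axioms hold by inspection.
\end{abstract}

\maketitle

\section*{Introduction}

The string group of a compact, simple, 1-connected Lie group $G$ is its
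3-connected cover. In differential geometry it is usually presented as a Lie
2-group, and many presentations are available. Baez, Crans, Stevenson and
Schreiber \cite{BCSS} built a strict one from based paths and loops. Henriques
\cite{Hen} integrated an $L_\infty$-algebra, Schommer-Pries \cite{SP} found a
finite-dimensional stacky model, and Nikolaus, Sachse and Wockel \cite{NSW}
started from an infinite-dimensional Lie group. More recently, Ludewig and
Waldorf \cite{LW} greatly simplified the strict model by letting a path act
through conjugation with the loop that runs along it and back.

Based loops cannot be rotated, which is a reason to ask for a model built from
the central extension $\wh{LG}$ of the \emph{free} loop group. Murray, Roberts
and Wockel \cite{MRW} answered this question in two parts. No strict model has
source fibre $\wh{LG}$. On the other hand, the action groupoid $S(QG)$ of
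$\wh{LG}$ on quasi-periodic paths is a coherent model, adjoint equivalent to a
strict model $S(\Qf)$ made of flat based paths. Theirs are the only earlier
proofs of these results that we know of. We reprove both, each in a somewhat
stronger form.

The negative result comes down to splitting extensions $LG\to H\to G$. In
\cite{MRW} this is done by identifying the outer derivations of the loop algebra
with vector fields on the circle, applying the classification of non-abelian
extensions of topological Lie algebras, and integrating by means of Milnor
regularity. None of these steps is needed. Near the identity, an element of $H$
moves the constant loops in the same way as some element of $LG$ does. So it can
be corrected to an element that centralises them, and the correction is unique up
to the discrete centre of $G$. This is already a splitting
(Proposition~\ref{prop:split}). Restricting an automorphism to the constant loops
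is an idea of Pressley and Segal, from their description of the automorphisms of
$LG$ \cite[\S3.4]{PS}, and the passage to the centraliser is a form of the
Frattini argument.

For the positive result, \cite{MRW} transports the group structure of $S(\Qf)$
along a quasi-inverse $\rho$ of the inclusion, setting
$x\otimes y=\rho(x)\rho(y)$. There $\rho$ is obtained by reparametrising paths.
This produces a non-trivial associator and non-trivial inverters, whose coherence
is left to naturality calculations, and the equivalence is made monoidal by
doctrinal adjunction. We keep the formula for $\otimes$ and choose a better
$\rho$, namely a \emph{retraction} onto a sub-2-group. Then
$\rho(x\otimes y)=\rho(x)\rho(y)$, so $\otimes$ is strictly associative and only
the unit laws are weak (Theorem~\ref{thm:main}). There is no smooth retraction
onto $S(\Qf)$ itself, but Seeley's extension operator \cite{See} gives one onto
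the paths that are constant on half of each period. For the strict structure on
$S(\Qf)$ we use the doubling argument of Ludewig and Waldorf, and we include its
proof. No result of \cite{MRW} is used.

Section~\ref{sec:paths} introduces the path spaces and proves the splitting
result. Section~\ref{sec:strict} deduces that strict models do not exist, and
Section~\ref{sec:coherent} constructs the coherent model. In
Section~\ref{sec:comments} we comment on the choice of $\rho$.

\section*{Notation and Conventions}

Manifolds and Lie groups are modelled on locally convex spaces, as in
\cite{Nee06}. An extension of Lie groups is a short exact sequence that is also a
smooth principal bundle. The letter $G$ always stands for a connected
finite-dimensional Lie group, with identity $e$ and Lie algebra $\fg$. Recall
that $\pi_2(G)=0$. We put $S^1=\R/\Z$ and $LG=C^\infty(S^1,G)$, so that
$\pi_n(LG)\cong\pi_n(G)\times\pi_{n+1}(G)$. A path is \emph{flat} at a point if
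all its derivatives of positive order vanish there. We use without comment the
exponential law: for compact $M$, a map $X\to C^\infty(M,G)$ is smooth exactly
when the associated map $X\times M\to G$ is smooth.

A \emph{coherent Lie 2-group} \cite[\S7]{BL} is a Lie groupoid with a unit object
$1$, smooth functors $x\otimes y$ and $\bar x$, and smooth natural isomorphisms
\[
 (x\otimes y)\otimes z\to x\otimes(y\otimes z),\quad
 l_x\colon 1\otimes x\to x,\quad r_x\colon x\otimes 1\to x,\quad
 1\to x\otimes\bar x,\quad \bar x\otimes x\to 1 .
\]
These are the associator, the two unitors and the two inverters. They must
satisfy the pentagon, the triangle and the two zig-zag identities. The 2-group is
\emph{strict} if all five are identities. Morphisms and 2-morphisms are smooth
monoidal functors and smooth monoidal natural transformations.

\section{Quasi-periodic paths and extensions by loop groups}\label{sec:paths}

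We first recall the spaces that appear in \cite{MRW}.

\begin{definition}
A smooth path $\gamma\colon\R\to G$ is \emph{quasi-periodic} if
$\Theta(\gamma):=\gamma(t+1)\gamma(t)^{-1}$ does not depend on $t$. We write $QG$
for the set of such paths, on which $LG$ acts by pointwise right multiplication,
and we put
\[
 \Qf:=\{\gamma\in QG\mid \gamma(0)=e,\ \gamma\text{ is flat at }0\},\qquad
 \Of:=\Qf\cap LG .
\]
\end{definition}

Restriction to $[0,1]$ identifies $\Qf$ with the Lie group of smooth paths
$[0,1]\to G$ that start at $e$ and are flat at both ends. Products in $\Qf$ are
always taken in this group, that is, pointwise on $[0,1]$. Right multiplication
by $\Of$ then agrees with the action of $LG$, and $\Theta\colon\Qf\to G$ is a
homomorphism with kernel $\Of$.

\begin{remark}\label{rem:QG}
For $g$ in a small open subset of $G$, choose paths $[0,1]\to G$ from $e$ to $g$
that are constant near the ends and depend smoothly on $g$. Extend them to
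elements $\gamma_g\in\Qf$. Two quasi-periodic paths with the same value of
$\Theta$ differ by a unique loop. Hence the maps
$(g,\lambda)\mapsto\gamma_g\lambda$ are local trivialisations, with smooth
transition functions, which make $QG\to G$ a principal $LG$-bundle and $\Qf\to G$
a principal $\Of$-bundle. A map from a manifold $X$ to either total space is
smooth exactly when the associated map $X\times\R\to G$ is smooth.

Solutions of ordinary differential equations depend smoothly on their data, so
\begin{equation}\label{eq:log}
 QG\to G\times L\fg,\qquad \gamma\mapsto(\gamma(0),\gamma^{-1}\gamma')
\end{equation}
is a diffeomorphism. In particular $\pi_2(QG)=0$. This map identifies $\Qf$ with
the vector space of loops in $\fg$ that vanish to infinite order at $0$. Thus
$\Qf$ is contractible, and $\Of$ is 1-connected whenever $G$ is.
\end{remark}

The next proposition is the whole obstruction to a strict model.

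\begin{proposition}\label{prop:split}
Let $G$ be semisimple, $M$ a compact manifold and $K$ a 1-connected Lie group.
For every extension of Lie groups
\[
 C^\infty(M,G)\to H\xrightarrow{\ p\ }K
\]
there is a smooth homomorphism $\sigma\colon K\to H$ with $p\circ\sigma=\id_K$.
\end{proposition}

\begin{proof}
Regard $\fg$ as the constant maps in $C^\infty(M,\fg)$, and consider the subgroup
\[
 C:=\{h\in H\mid \Ad_h\xi=\xi\text{ for all }\xi\in\fg\}.
\]
Its intersection with $C^\infty(M,G)$ consists of the maps into the centre of
$G$, and so is discrete.

Choose a smooth section $s\colon U\to H$ of $p$ with $s(e)=e$, where $U$ is an
identity neighbourhood that is convex in some chart. For $(k,m)\in U\times M$
define
\[
 \alpha(k,m)\colon\fg\to\fg,\qquad \xi\mapsto(\Ad_{s(k)}\xi)(m).
\]
This is a Lie algebra endomorphism depending smoothly on $(k,m)$, and
$\alpha(e,m)=\id$. An endomorphism of $\fg$ has determinant $0$ or $\pm1$,
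because an invertible one preserves the Killing form. Since $U$ is connected,
$\alpha$ therefore takes values in the identity component of $\Aut(\fg)$, which
is covered by $\Ad\colon G\to\Aut(\fg)_0$. Since $U$ contracts to $e$, we can
lift $\alpha$ to a smooth map $R\colon U\times M\to G$ with $R(e,m)=e$. View $R$
as a map $U\to C^\infty(M,G)$. Then $R(k)$ and $s(k)$ act in the same way on
$\fg$, so
\[
 \sigma(k):=R(k)^{-1}s(k)
\]
is a smooth section of $p$ over $U$ with values in $C$, and $\sigma(e)=e$.

Let $V$ be a connected symmetric open identity neighbourhood with
$V^2\subseteq U$. The map $(k,l)\mapsto\sigma(k)\sigma(l)\sigma(kl)^{-1}$ on
$V\times V$ is continuous and takes values in the discrete group
$C\cap C^\infty(M,G)$. It is therefore constant, equal to $e$. By the monodromy
principle \cite[Ch.~II, \S VII]{Che}, a local homomorphism on a connected
identity neighbourhood of a 1-connected group extends to a homomorphism. The
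extension of $\sigma|_V$ is smooth because it is smooth near $e$, and it is a
section of $p$ because $V$ generates $K$.
\end{proof}

\begin{corollary}
If $G$ is non-trivial, compact and 1-connected, then $QG\to G$ is not the
principal bundle underlying any extension of $G$ by $LG$.
\end{corollary}

\begin{proof}
Otherwise the bundle would be trivial, and we would get
$0=\pi_2(QG)\cong\pi_2(G\times LG)\cong\pi_3(G)\neq0$.
\end{proof}

\section{No strict model has source fibre
\texorpdfstring{$\wh{LG}$}{LG-hat}}\label{sec:strict}

From here on $G$ is compact, simple and 1-connected, unless we say otherwise.

\begin{remark}\label{rem:basic}
Let $U(1)\to\wh{LG}\xrightarrow{q}LG$ be the basic central extension
\cite[Ch.~4]{PS}. Its Chern class generates $H^2(LG,\Z)\cong\Z$, and its Lie
algebra cocycle is
\[
 \kappa(\xi,\zeta)=\int_0^1\langle\xi(t),\zeta'(t)\rangle\,dt
\]
for a suitable multiple $\langle\cdot,\cdot\rangle$ of the Killing form. We need
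nothing else about it. The preimage in $\wh{LG}$ of a subgroup of $LG$ is written
with a hat.
\end{remark}

\begin{definition}
The Lie groupoid $S(QG)$ has objects $QG$ and arrows $QG\times\wh{LG}$, where
\[
 (\gamma,a)\colon\gamma\to\gamma\,q(a),\qquad
 (\gamma\,q(a),b)\circ(\gamma,a)=(\gamma,ab).
\]
The full subgroupoid on $\Qf$, whose arrows are $\Qf\times\wh{\Of}$, is denoted
by $S(\Qf)$, and its inclusion by $\iota\colon S(\Qf)\to S(QG)$.
\end{definition}

Thus $S(QG)$ is the lifting bundle gerbe \cite{Mur} of the $LG$-bundle $QG\to G$.

\begin{definition}[{\cite{NSW,MRW}}]\label{def:model}
For a coherent Lie 2-group, let $\underline\pi_0$ be the group of isomorphism
classes of objects and $\underline\pi_1$ the automorphism group of the unit. The
2-group is a \emph{model for the string group} of $G$ if
\begin{enumerate}
\item $\underline\pi_0\cong G$ and $\underline\pi_1\cong U(1)$, and the quotient
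maps from the objects to $\underline\pi_0$ and from the arrows to the arrows
modulo $\underline\pi_1$ are submersions of manifolds;
\item the underlying bundle gerbe over $G$ has as its Dixmier--Douady class a
generator of $H^3(G,\Z)\cong\Z$.
\end{enumerate}
\end{definition}

For a strict model, the \emph{source fibre} is the Lie group $A$ of arrows that
start at $1$. The target map $\tau\colon A\to H$ to the group of objects is then
a smooth crossed module in the sense of \cite[Definition~3.1]{Nee07}, with kernel
$\underline\pi_1$ and cokernel $\underline\pi_0$. In particular $\ker\tau$ is
central, and $A/\ker\tau\to H\to\coker\tau$ is an extension of Lie groups. The
underlying gerbe is the lifting gerbe of this principal bundle.

\begin{theorem}\label{thm:nogo}
Let $G$ be semisimple and 1-connected, not necessarily compact, and let $\wh{LG}$
be any central extension of $LG$ by $U(1)$. Suppose that $\tau\colon\wh{LG}\to H$
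is a smooth crossed module with $\ker\tau\cong U(1)$ and $\coker\tau\cong G$.
Then its lifting gerbe is trivial, and so is its characteristic class in the
locally smooth group cohomology $H^3_{\mathrm{loc}}(G,U(1))$.

In particular, for compact simple $G$, no strict model for the string group has
source fibre $\wh{LG}$.
\end{theorem}

\begin{proof}
The group $\ker\tau$ is connected and central, and $LG$ has discrete centre. So
$\ker\tau$ is contained in the given $U(1)\subseteq\wh{LG}$, and hence equals it.
Thus $H$ is an extension of $G$ by $LG$, and Proposition~\ref{prop:split} gives a
smooth homomorphic section $\sigma\colon G\to H$. The $LG$-bundle $H\to G$ is
therefore trivial, and so is its lifting gerbe.

The characteristic class is defined by choosing a locally smooth section
$\sigma$, lifting $\sigma(g)\sigma(h)\sigma(gh)^{-1}$ to $\wh{LG}$, and measuring
the failure of the cocycle identity for the lift. It does not depend on these
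choices \cite[Lemma~3.6]{Nee07}. For our $\sigma$ the constant map $1$ is a lift,
so the class vanishes.
\end{proof}

By contrast, the groupoid $S(QG)$ has the right class.

\begin{lemma}\label{lem:DD}
The Dixmier--Douady class of $S(QG)$ generates $H^3(G,\Z)$.
\end{lemma}

\begin{proof}
Since $LG$ is 1-connected, the Hurewicz theorem gives $v\colon S^2\to LG$ such
that $v^*\wh{LG}$ has Chern number one. Since $\pi_2(QG)=0$, the boundary map
$\pi_3(G)\to\pi_2(LG)$ is onto. So there is $w\colon S^3\to G$ such that $w^*QG$
is glued by $v$ from trivial bundles on the two hemispheres. For this cover the
lifting gerbe is given by the single circle bundle $v^*\wh{LG}$ on the equator.
Its class is, up to sign, the image of the Chern class under the Mayer--Vietoris
isomorphism $H^2(S^2,\Z)\to H^3(S^3,\Z)$. Hence $w^*$ sends the class of $S(QG)$
to a generator, and this class must itself be a generator.
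\end{proof}

\section{A strictly associative model from
\texorpdfstring{$\wh{LG}$}{LG-hat}}\label{sec:coherent}

We first make $S(\Qf)$ a strict 2-group, and then retract $S(QG)$ into it. Two
published results are used.
\begin{itemize}
\item[(N)] Two central extensions by $U(1)$ of a 1-connected Fr\'echet--Lie group
are equivalent if their Lie algebra cocycles are cohomologous
\cite[Theorem~7.12]{Nee02}.
\item[(S)] For a compact interval $J\subset\R$ there is a continuous linear map
$E\colon C^\infty(J,\fg)\to C^\infty(\R,\fg)$ with $(E\xi)|_J=\xi$. The case of a
half-line is \cite{See}, and a partition of unity gives the case of an interval.
\end{itemize}
From now on $J=[-\frac12,0]$.

\begin{lemma}[cf.\ \cite{LW}]\label{lem:strict}
The right conjugation action of $\Qf$ on $\Of$ lifts to a smooth action
$a\mapsto a^\gamma$ by automorphisms of $\wh{\Of}$ that fixes $U(1)$ and
satisfies $a^{q(b)}=b^{-1}ab$. Consequently
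\begin{equation}\label{eq:strict}
 (\gamma,a)(\eta,b):=(\gamma\eta,\,a^\eta b)
\end{equation}
makes $S(\Qf)$ a strict Lie 2-group.
\end{lemma}

\begin{proof}
Let $L_+$ and $L_-$ be the groups of loops that equal $e$ on $J$ and on $-J$
respectively. For $\lambda\in\Of$ let $\lambda_+\in L_+$ be given by
$\lambda_+(t)=\lambda(2t)$ on $[0,\frac12]$, and put
$\lambda_-(t)=\lambda_+(-t)$. The map $\lambda\mapsto\lambda_+$ is an isomorphism
$\Of\to L_+$ that preserves $\kappa$. By (N) it lifts to an isomorphism of
central extensions $\wh{\Of}\to\wh{L_+}$, which we write as $a\mapsto a_+$. The
groups $\wh{L_+}$ and $\wh{L_-}$ are connected. Their Lie algebras commute, since
both the bracket and $\kappa$ vanish on a pair of loops supported in opposite
halves of the circle. Hence $\wh{L_+}$ and $\wh{L_-}$ commute.

For $\gamma\in\Qf$ define the loop $D\gamma$ by $D\gamma(t)=\gamma(2|t|)$ for
$|t|\le\frac12$. It is smooth by flatness, and $D\colon\Qf\to LG$ is a smooth
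homomorphism. As $L_+$ is normal in $LG$, we can define $a^\gamma$ by
\[
 (a^\gamma)_+=d^{-1}a_+d,\qquad\text{where } q(d)=D\gamma .
\]
This does not depend on the lift $d$, and it is smooth because $q$ has smooth
local sections. It is an action by automorphisms that fixes $U(1)$ and covers
conjugation. If $\gamma=q(b)\in\Of$, then $D\gamma=\gamma_+\gamma_-$, so we may
take $d=b_+c$ with $c\in\wh{L_-}$. Since $c$ commutes with $\wh{L_+}$, we get
$a^{q(b)}=b^{-1}ab$.

Now \eqref{eq:strict} is a semidirect product for which the source, target and
identity maps are homomorphisms. Composition is a homomorphism because
$a^\eta b\,(a')^{\eta q(b)}b'=(aa')^\eta\,bb'$.
\end{proof}

\begin{remark}
Two lifts of an automorphism of $\Of$ that fix $U(1)$ differ by a smooth
character of $\Of$, and all such characters are trivial \cite[\S2.1]{LW}. So the
lifted action is unique, and $S(\Qf)$ is the strict 2-group of \cite{MRW}.
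\end{remark}

\begin{definition}
Let $P:=\{\gamma\in QG\mid\gamma|_J\equiv e\}$, and let $S(P)$ be the full
subgroupoid of $S(QG)$ on $P$.
\end{definition}

The elements of $P$ are exactly those elements of $\Qf$ that are constant on
$[\frac12,1]$. So $P$ is a subgroup of $\Qf$, and $S(P)$ is closed under products
and inverses in $S(\Qf)$.

\begin{lemma}\label{lem:j}
There is a smooth map $j\colon QG\to\wh{LG}$ such that the loop $q(j(\gamma))$
agrees with $\gamma$ on $J$ for all $\gamma\in QG$, and $j(\gamma)=1$ for all
$\gamma\in P$.
\end{lemma}

\begin{proof}
With $E$ as in (S), let $\beta_\gamma\colon[-1,1]\to G$ be the solution of
\[
 \beta^{-1}\beta'=E\bigl(\gamma^{-1}\gamma'|_J\bigr),\qquad\beta(0)=\gamma(0).
\]
It depends smoothly on $\gamma$ and agrees with $\gamma$ on $J$. If
$\gamma\in P$, then $\beta_\gamma\equiv e$.

Choose a smooth 1-periodic function $f\colon\R\to[-1,1]$ with $f(t)=t$ on $J$.
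The homomorphism $C^\infty([-1,1],G)\to LG$, $\beta\mapsto\beta\circ f$, pulls
$\kappa$ back to zero, because
\[
 \kappa(\xi\circ f,\zeta\circ f)
 =\int_{f(0)}^{f(1)}\langle\xi(t),\zeta'(t)\rangle\,dt=0 .
\]
Its domain deformation retracts onto $G$ and so is 1-connected. By (N) it lifts
to a smooth homomorphism $F\colon C^\infty([-1,1],G)\to\wh{LG}$. Put
$j(\gamma):=F(\beta_\gamma)$.
\end{proof}

For an object $\gamma$ and an arrow $\phi\colon\gamma\to\eta$ of $S(QG)$ we now
set
\begin{equation}\label{eq:rho}
 \rho(\gamma):=\gamma\,q(j(\gamma))^{-1},\qquad
 u_\gamma:=(\rho(\gamma),j(\gamma))\colon\rho(\gamma)\to\gamma,\qquad
 \rho(\phi):=u_\eta^{-1}\circ\phi\circ u_\gamma .
\end{equation}
By Lemma~\ref{lem:j}, $\rho(\gamma)$ lies in $P$, and $u_\gamma=\id$ for
$\gamma\in P$. So $\rho\colon S(QG)\to S(\Qf)$ is a smooth functor, $u$ is a
smooth natural isomorphism, and
\begin{equation}\label{eq:retract}
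 \rho\text{ takes values in }S(P),\qquad \rho|_{S(P)}=\id,\qquad
 \rho(u_\gamma)=\id .
\end{equation}

\begin{theorem}\label{thm:main}
For objects or arrows $x,y$ of $S(QG)$ put
\[
 x\otimes y:=\rho(x)\rho(y),\qquad \bar x:=\rho(x)^{-1},
\]
where product and inverse are those of the strict 2-group $S(\Qf)$, and let $1$
be the constant path $e$.
\begin{enumerate}
\item With unitors $l_x=r_x=u_x$, and with identities as associator and
inverters, $S(QG)$ is a coherent Lie 2-group.
\item The functors $\iota$ and $\rho$ form an adjoint equivalence of coherent Lie
2-groups between $S(\Qf)$ and $S(QG)$.
\item $S(QG)$ is a model for the string group of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Since $S(P)$ is closed under products and inverses, \eqref{eq:retract} gives
$\rho(x\otimes y)=\rho(x)\rho(y)$ and $\rho(\bar x)=\rho(x)^{-1}$. Hence we have
equalities of smooth functors
\[
 (x\otimes y)\otimes z=\rho(x)\rho(y)\rho(z)=x\otimes(y\otimes z),\qquad
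 x\otimes\bar x=1=\bar x\otimes x,\qquad 1\otimes x=\rho(x)=x\otimes1 .
\]
So the structure maps are defined, smooth and natural. The pentagon consists of
identities. The triangle identity reads $u_x\otimes\id_y=\id_x\otimes u_y$, and
both sides are identities because $\rho(u)=\id$. The zig-zag identities read
$l_x=r_x$ and $l_{\bar x}=r_{\bar x}$.

b) The functor $\rho$ preserves $\otimes$ and $1$ and sends the unitors to
identities, so it is strictly monoidal. For objects $x,y$ of $S(\Qf)$, the arrows
$u_x$ and $u_y$ lie in this full subgroupoid. We can therefore form their product
\[
 \mu_{x,y}:=u_xu_y\colon x\otimes y\to xy,
\]
which is smooth and natural in $x$ and $y$. Its source lies in $P$, so the
definition of $\rho$ on arrows gives
\begin{equation}\label{eq:key}
 u_{xy}\circ\rho(\mu_{x,y})=\mu_{x,y}.
\end{equation}
By \eqref{eq:key} and the functoriality of the product,
\[
 \mu_{xy,z}\circ(\mu_{x,y}\otimes\id_z)=u_xu_yu_z
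 =\mu_{x,yz}\circ(\id_x\otimes\mu_{y,z}).
\]
Also $\mu_{1,x}=\mu_{x,1}=u_x$. Thus $(\iota,\mu)$ is a monoidal functor.

The isomorphism $u\colon\rho\iota\Rightarrow\id$ is monoidal: this is precisely
\eqref{eq:key}, together with $u_1=\id$. The isomorphism
$u\colon\iota\rho\Rightarrow\id$ is monoidal because $u_{x\otimes y}$,
$\mu_{\rho(x),\rho(y)}$ and $u_x\otimes u_y$ are all identities. Take the inverse
of the first as unit and the second as counit. The two identities required of an
adjunction then read $u_x\circ u_x^{-1}=\id$ and
$\rho(u_x)\circ u_{\rho(x)}^{-1}=\id$, and both hold.

c) The submersion $\Theta$ identifies $\underline\pi_0$ with $G$. It does so as a
group, since $\Theta\circ\rho=\Theta$ and $\Theta$ is a homomorphism on $\Qf$.
The automorphisms of $1$ form $U(1)$, and the quotient map on arrows is the
submersion $QG\times\wh{LG}\to QG\times LG$. The condition on the
Dixmier--Douady class is Lemma~\ref{lem:DD}.
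\end{proof}

\begin{remark}
All of the structure can be read off from $j$. For instance, by \eqref{eq:strict}
and \eqref{eq:rho},
\[
 (\gamma,a)\otimes(\eta,b)=\Bigl(\rho(\gamma)\rho(\eta),\
 \bigl(j(\gamma)\,a\,j(\gamma q(a))^{-1}\bigr)^{\rho(\eta)}\,
 j(\eta)\,b\,j(\eta q(b))^{-1}\Bigr).
\]
\end{remark}

\section{Comments on the choice of \texorpdfstring{$\rho$}{rho}}
\label{sec:comments}

The formulas of \cite[\S3]{MRW} can be written down for any smooth functor
$\rho'\colon S(QG)\to S(\Qf)$ with a smooth natural isomorphism
$u'\colon\iota\rho'\Rightarrow\id$. They put $x\otimes'y=\rho'(x)\rho'(y)$ and
take $\rho'(x)^{-1}$ as the inverse of $x$. The associator, unitors and inverters
are obtained by using $u'$ to remove the superfluous applications of $\rho'$. For
our pair $(\rho,u)$ they give the structure of Theorem~\ref{thm:main}.

This one case implies all the others. The arrows
$\theta_x:=(u'_x)^{-1}\circ u_x\colon\rho(x)\to\rho'(x)$ form a natural
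isomorphism. Hence so do the products
$\theta_x\theta_y\colon x\otimes y\to x\otimes'y$ and the group inverses of the
$\theta_x$. For every arrow $\phi\colon x\to y$ with $x\in P$, naturality of $u'$
gives
\[
 u'_y\circ\rho'(\phi)\circ\theta_x=\phi\circ u_x=\phi .
\]
Apply this with $\phi$ equal to a product $\theta_x\theta_y$, to $\id_1$, and to
the group inverse of $\theta_x$. It shows in turn that these isomorphisms carry
our associator, unitors and inverters to the primed ones. So the primed structure
is coherent as well, and the identity functor of $S(QG)$ is a monoidal
equivalence between the two structures.

Finally, the passage from $\Qf$ to a smaller group cannot be avoided if one wants
a retraction. In the coordinates \eqref{eq:log}, the derivative of a smooth
retraction $QG\to\Qf$ would give a continuous projection of $L\fg$ onto the loops
that vanish to infinite order at $0$. By Borel's lemma and the open mapping
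theorem, its kernel would be isomorphic to the space $\fg^{\mathbb N}$ of Taylor
series. This is impossible, for the classical reason that $L\fg$ has a continuous
norm and $\fg^{\mathbb N}$ has none. Vanishing on an interval, unlike vanishing to
infinite order at a point, defines a complemented subspace, and that is the
content of (S).

\end{document}
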